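\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb}
\usepackage{hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{lemma}[Thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\ot}{\otimes}
\newcommand{\ti}{\times}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\AAA}{\mathbb{A}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\WW}{\mathbb{W}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\alg}{\mathrm{alg}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\tr}{tr}
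\DeclareMathOperator{\At}{At}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\ca}{ca}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\dlog}{dlog}

\begin{document}
\title[The image of the boundary-bulk map]{The image of the boundary-bulk map in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the image of the boundary-bulk map for matrix factorizations of a nonsingular form in an even number $n$ of variables, in characteristic $p>n/2$. It is spanned by the algebraic classes and the classes of positive degree that lift to de Rham--Witt cohomology. This computes the annihilator of the singularity category.
\end{abstract}

\maketitle

\section{Introduction}\label{sec: intro}

Let $n=2m+2\ge 4$ and let $k$ be an algebraically closed field of characteristic $p>m+1$. Grade $R=k[x_1,\dots,x_n]$ by positive weights $q_1,\dots,q_n$. Let $w\in R$ be homogeneous of degree $d$ prime to $p$, with the origin as its only critical point. Put
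\[ S=R/(w),\qquad U=\Spec S\smallsetminus\{0\},\qquad A=R/J, \]
where $J$ is the Jacobian ideal of $w$. The socle of $A$ has degree $2N$, where $N=(m+1)d-\sum q_i$. Assume that $\GG_m$ acts freely on $U$, as it does when all weights are $1$. The quotient $\rho: U\to X$ is then a smooth projective variety of dimension $2m$.

A matrix factorization $(\varphi,\psi)$ of $w$, not necessarily graded, gives a maximal Cohen--Macaulay (in short MCM) $S$-module $M=\coker\varphi$, which is a vector bundle on $U$. The \emph{boundary-bulk class} of $\alpha\in\End_S(M)$ is
\[ \tau(\alpha)=\tr\big(\alpha\circ\At(M)^m\big)\ \in\ H:=H^m(U,\Omega^m_U), \]
where $\At$ is the Atiyah class. The module $H$ is free of rank one over $A$, with $H_j\cong A_{N+j}$; see Lemma~\ref{lem: U}. As $M$ and $\alpha$ vary, the classes $\tau(\alpha)$ form a submodule $T\subset H$. Our main result identifies it.

\begin{Thm}\label{thm: main} We have
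\[ T\ =\ H_{\alg}\ \oplus\ \bigoplus_{j>0} H^W_j . \]
\end{Thm}

Here $H_{\alg}\subset H_0$ is the $k$-span of the classes $\rho^*\ch_m(\cE)$ of vector bundles $\cE$ on $X$. The graded submodule $H^W\subset H$ consists of the classes that lift to de Rham--Witt forms of every length:
\[ H^W=\bigcap_{s\ge 1}\mathrm{im}\big(H^m(U,W_s\Omega^m_U)\to H^m(U,\Omega^m_U)\big). \]
So in positive degree no hypothesis on the cycles of $X$ is needed. The lifting condition is automatic in most degrees.

\begin{Thm}\label{thm: range} If $j>0$ and $pj>N-d$, then $H^W_j=H_j$.
\end{Thm}

The \emph{cohomology annihilator} $\ca(S)$ of Iyengar -- Takahashi \cite{IT} is the ideal of elements that kill $\Ext^i_S$ on all pairs of finitely generated modules, for $i\gg0$. Equivalently, its elements act null-homotopically on every matrix factorization of $w$; see \cite[Lemma 2.3]{Es}. It contains $J$, and it is the annihilator of $T$ by Proposition~\ref{prop: dual}.

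\begin{Cor}\label{cor: ca} The ideal $\ca(S)/J$ of $A$ is homogeneous. With orthogonals taken for the perfect pairings $A_i\ti H_{N-i}\to H_N\cong k$, it equals
\[ \bigoplus_{i<N}(H^W_{N-i})^{\perp}\ \oplus\ H_{\alg}^{\perp}\ \oplus\ A_{>N}. \]
In particular, if $p>N-d$, then $\ca(S)/J=H_{\alg}^{\perp}\oplus A_{>N}$, and
\begin{equation}\label{eqn: MJ}
\dim_k S/\ca(S)=\tfrac12\big(\dim_k A-\dim_k A_N\big)+\dim_k H_{\alg}.
\end{equation}
\end{Cor}

The lifting condition cannot be dropped in any odd characteristic.

\begin{Thm}\label{thm: Fermat} Let $w=x_1^d+x_2^d+x_3^d+x_4^d$ with all weights $1$. For every odd $p$ and every sufficiently large $d$ prime to $p$, the ideal $\ca(S)/J$ is nonzero in degree $N-1$. For $d=8$ and $p$ odd, the monomial $x_1^2x_2^2x_3^2x_4^5$ lies in $\ca(S)$ if and only if $p=3$.
\end{Thm}

The harder inclusion in Theorem~\ref{thm: main} requires producing a matrix factorization from a cohomology class. A de Rham--Witt lift of the class gives an element of $K_1$ on a thickening of $X$ inside the total space of $\cO_X(-1)^{\oplus 2}$. Since $X$ can be contracted there, the element extends to a Zariski neighborhood of $X$. Its boundary along the complement of that neighborhood is a combination of modules with endomorphisms, whose boundary-bulk classes give the prescribed class.

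We comment on earlier work. In characteristic zero the Cardy condition computes the pairing of two boundary-bulk classes. It was proved by Polishchuk -- Vaintrob \cite{PV} in the local case and by Kim \cite{Kim} for global matrix factorizations. It leaves open which classes occur, and this question was our starting point. Up to the factor $(-1)^m m!$, our $\tau$ is the $(m,m)$-component of the boundary-bulk formula in \cite{Kim}, applied to the variety $U$ with zero potential. Proposition~\ref{prop: dual} is a form of Auslander's duality; compare Murfet's treatment \cite{Mur} of the Kapustin -- Li pairing.

For reduced complete Gorenstein curve singularities, the cohomology annihilator is the conductor, by Wang \cite{Wang} and Esentepe \cite{Es}. This explains Buchweitz's observation that, for certain plane curves, its colength is half of the Milnor number. Esentepe extends the resulting formula to sums of a plane curve equation and squares of new variables. Formula \eqref{eqn: MJ} is its counterpart for cones of higher dimension. It has no literal analogue for general forms in characteristic zero. If the coefficients of $w$ are algebraically independent over $\mathbb{Q}$, then applying derivations of the ground field to $\varphi\psi=w$ shows that all forms of degree $d$ lie in $\ca(S)$.

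The proof uses several known ideas. The class $1-t\alpha$ attached to an endomorphism goes back to Almkvist \cite{Alm} and Grayson \cite{Gra}, and the description of Witt forms by curves in $K$-theory goes back to Bloch \cite{Blo}. Descent along the contraction of a zero section was used by Corti\~nas -- Haesemeyer -- Walker -- Weibel \cite{CHWW} to find twisted Hodge groups in the $K$-theory of cones in characteristic zero.

The weights allow one to treat forms of even degree in an odd number of variables. Indeed, by Kn\"orrer's lemma the cohomology annihilator for $w$ is the image of the one for $w+z^2$; see \cite[\S~5]{Es}. We do not treat forms of odd degree in an odd number of variables, inhomogeneous $w$, or $p\le m+1$.

\medskip

\noindent{\em Conventions}: Differential forms are relative to $k$, and cohomology is Zariski cohomology. We set $\deg \dd x_i=q_i$. The Teichm\"uller lift of $a$ is $[a]$. A $\ZZ$-grading of a ring induces a $\ZZ[1/p]$-grading of its de Rham--Witt complex, in which $[a]$ has the degree of $a$, the differential and the restriction maps preserve degrees, and $V$ divides them by $p$. The symbol $\pm$ stands for a sign that depends only on $m$ and on conventions.

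\section{Traces, residues and Witt forms}

The computations of coherent cohomology that we need are collected in \S~\ref{sub: coh}. They do not depend on the rest of the paper.

\subsection{The annihilator of $T$}
Put $E=H^{2m}(U,\cO_U)$. Since $S$ is Gorenstein, $E$ is the injective hull of the residue field at the origin. Let $\kappa\in H^1(U,T_U)$ be the class of the conormal sequence of $U$ in $\AAA^n$. Its exterior powers are
\begin{equation}\label{eqn: conormal}
0\to\Omega_U^{b-1}(-d)\xrightarrow{\dd w\wedge}\Omega^b_R\ot_R\cO_U\to\Omega^b_U\to0 ,
\end{equation}
and their connecting maps $\partial$ are contraction with $\kappa$, up to sign.

\begin{Prop}\label{prop: dual} We have $\ca(S)=\Ann_S T$.
\end{Prop}

\begin{proof}
Let $M=\coker\varphi$, and let $\chi\in H^2(U,\cE nd\, M)$ be the class of
\begin{equation}\label{eqn: chi}
0\to M\xrightarrow{\psi}F_1\xrightarrow{\varphi}F_0\to M\to0 ,
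\end{equation}
where $F_0,F_1$ are free $S$-modules. The contraction of $\At(M)$ with $\kappa$ is represented by
\[ 0\to M\xrightarrow{\dd w}M\ot\Omega^1_R\to P^1(M)\to M\to0 , \]
where $P^1(M)$ is the bundle of first jets on $U$. Map \eqref{eqn: chi} to this sequence by sending a basis vector of $F_0$ to the jet of its image in $M$, and by $-\dd\varphi$ on $F_1$. As $\dd\varphi\cdot\psi=\dd w-\varphi\cdot\dd\psi$, the induced map on the left end is $-1$. So the contraction is $\pm\chi$. Contraction with $\kappa$ is an even derivation that kills $\alpha$ and $\chi$. Hence
\[ \partial^m\tau(\alpha)=\pm\, m!\,\tr(\alpha\chi^m)\in E . \]

Let $g\in S$. By Lemma~\ref{lem: U} the map $\partial^m$ is injective. For a finitely generated module $L$ we have $H^{2m}(U,L)=L\ot E=\Hom(L^{\vee},E)$, and $\End_S(M)$ is self-dual under the trace. Therefore $g$ kills $\tau(\alpha)$ for all $\alpha\in\End_S(M)$ if and only if $g\chi^m=0$.

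Break \eqref{eqn: chi} into two short exact sequences and apply $\mathcal{H}om(M,-)$ on $U$. The class $g\chi^m$ is the image of $g\cdot\mathrm{id}_M$ under $2m$ connecting maps. The kernel of the first consists of the endomorphisms that factor through $F_0\to M$. The others are injective, because $M^{\vee}$ is MCM and so $H^a(U,M^{\vee})=0$ for $0<a<2m$. Thus $g\chi^m=0$ if and only if $g$ acts null-homotopically on $(\varphi,\psi)$.
\end{proof}

\subsection{Chern classes}\label{sub: Chern}
We use the Chern classes of Gros \cite{Gros}, extended to higher $K$-theory by the method of Gillet \cite{Gil}. The $(m+1)$-st Newton polynomial in the universal Chern classes is an additive class in $H^{m+1}(BGL,W_s\Omega^{m+1})$. On any $k$-scheme $Z$ of finite type it defines a map of sheaves of pointed spaces from $K$-theory to the Eilenberg--MacLane object $K(W_s\Omega_Z^{m+1},m+1)$. It therefore defines homomorphisms
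\[ \nu_s: K_1(Z)\to H^m(Z,W_s\Omega^{m+1}_Z), \]
which are natural in $Z$ and compatible with restriction in $s$.

For $s=1$ the universal class is $\pm\tr(\At^{m+1})$. The induced map on the sheaf of groups $K_{m+1}$ is given on symbols by
\begin{equation}\label{eqn: symbol}
\{a_0,\dots,a_m\}\mapsto\pm(m+1)!\,\dlog a_0\wedge\dots\wedge\dlog a_m .
\end{equation}

\subsection{The residue map}\label{sub: res}
For a smooth variety $Z$ and a line bundle $L$ on it, put
\[ \VV(Z,L)=\Spec_Z\bigoplus_{i\ge0}L^it^i ,\]
and let $Z_r\subset \VV(Z,L)$ be defined by the terms with $i\ge r$. Let $Z'$ be either an open neighborhood of the zero section $Z=Z_1$, or $Z_r$ with $r\ge2$. Then $\Omega^1_{Z'}|_Z=\Omega^1_Z\oplus L\,\dd t$. Taking the coefficient of $\dd t$ along $Z$ in $\nu_1$, we get a homomorphism
\[ \res: K_1(Z')\to H^m(Z,\Omega_Z^m\ot L). \]
It commutes with pullback of $(Z,L)$ and kills the classes that come from $K_1(Z)$.

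Suppose that $L=\cO_Z$, and let $\alpha$ be an endomorphism of a vector bundle $M$ on $Z$. The automorphism $1-t\alpha$ has a class $[M,1-t\alpha]\in K_1(Z')$ for a small enough neighborhood $Z'$, and
\begin{equation}\label{eqn: res trace}
\res\,[M,1-t\alpha]=\pm(m+1)\tr\big(\alpha\circ\At(M)^m\big).
\end{equation}
To see this, form the bundle with monodromy $1-t\alpha$ on the simplicial scheme $Z'\ti B\ZZ$. Then $\nu_1[M,1-t\alpha]$ is the coefficient of the generator $\epsilon\in H^1(B\ZZ,\ZZ)$ in the Newton class of this bundle. After the coefficient sheaves are restricted to $t=0$, the Atiyah class of the bundle becomes $\At(M)\pm\epsilon\,\alpha\,\dd t$. Now \eqref{eqn: res trace} follows from the cyclic invariance of the trace.

\subsection{Residues are boundary-bulk classes}
If $h_0\in S$ does not vanish at the origin, then it acts invertibly on $H$ and on $T$. In particular $H^m(U_{h_0},\Omega^m)=H$.

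\begin{lemma}\label{lem: res}
Let $h\in S[t]$, and suppose that its constant term $h_0$ does not vanish at the origin. Then the image of $\res:K_1\big((U_{h_0}\ti\AAA^1)_h\big)\to H$ lies in $T$.
\end{lemma}

\begin{proof}
Put $S'=S[1/h_0]$. Let $e$ be the degree of $h$ in $t$, and set $D=S'[y]/(y^eh(1/y))$. This is a finite free $S'$-algebra. The divisor $\Delta=\{h=0\}$ of $U_{h_0}\ti\AAA^1$ is an open subscheme of $\Spec D$, through $y=1/t$. High syzygies over $D$ are MCM over $S'$. Hence $G_0(\Delta)$ is generated by the restrictions of $D$-modules $M$ that are MCM over $S'$.

Localization and homotopy invariance give an exact sequence
\[ K_1(U_{h_0})\to K_1\big((U_{h_0}\ti\AAA^1)_h\big)\to G_0(\Delta). \]
If $\alpha$ denotes the action of $y$ on such a module $M$, then $1-t\alpha$ is injective on $M[t]$ with cokernel $M[1/y]$. So the boundary of $[M,1-t\alpha]$ is $\pm[M|_{\Delta}]$. By \eqref{eqn: res trace}, every residue is therefore an integral combination of classes $\tr(\alpha\circ\At(M)^m)$.

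It remains to pass from $S'$ to $S$. The last class depends only on the pair $(M,\alpha)$ in the stable category, since projective modules have zero Atiyah class. Extend $M$ to a finitely generated $S$-module, and let $M_1$ be a high even syzygy of the extension. Then $M_1$ is MCM over $S$, and $M_1[1/h_0]$ is stably isomorphic to $M$ by $2$-periodicity. For $c\gg0$ the stable endomorphism $h_0^c\alpha$ comes from $\End_S(M_1)$. Thus the class lies in $h_0^{-c}T=T$.
\end{proof}

\subsection{Twisted Witt forms}
Let $Z$ be smooth. A line bundle $L$ has a Teichm\"uller lift $[L]$, which is an invertible $W_s\cO_Z$-module. Write $W_s\Omega^b_Z(L)=W_s\Omega^b_Z\ot[L]$, and let $\gr^e\Omega^b(L)$ be the kernel of $W_{e+1}\Omega^b_Z(L)\to W_e\Omega^b_Z(L)$.

\begin{lemma}\label{lem: van}
Fix $a$ and $b$. Suppose that for every positive power $L'$ of $L$ we have
\begin{enumerate}
\item $H^{a'}(Z,\Omega^{b'}\ot L')=0$ whenever $a'+b'\ge a+b$;
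\item $H^{a'}(Z,\Omega^{b'}\ot L'^{\,p})=0$ whenever $a'+b'=a+b-1$ and $a'\ge a$.
\end{enumerate}
Then $H^a(Z,\gr^e\Omega^b(L))=0$ for all $e\ge0$. Consequently $H^a(Z,W_s\Omega^b(L))=0$ for all $s$.
\end{lemma}

\begin{proof}
Let $\cB^b\subset\cZ^b\subset F_*\Omega^b$ be the exact and the closed forms. The Cartier operator $C$ gives exact sequences
\[ 0\to\cZ^{b-1}\to F_*\Omega^{b-1}\to\cB^b\to0,\qquad 0\to\cB^{b-1}\to\cZ^{b-1}\xrightarrow{C}\Omega^{b-1}\to0 . \]
By induction, $H^c(\cB^b\ot L')$ is filtered by subquotients of the groups
\[ H^{c+i}(\Omega^{b-1-i}\ot L'^{\,p})\quad\text{and}\quad H^{c+1+i}(\Omega^{b-1-i}\ot L'),\qquad i\ge0 . \]
It therefore vanishes for $c=a$ and for $c=a+1$.

By \cite[I, 3.9]{Ill} there is an exact sequence
\[ 0\to F^e_*(\Omega^b/B_e\Omega^b)\ot L\xrightarrow{V^e}\gr^e\Omega^b(L)\to F^e_*(\Omega^{b-1}/Z_e\Omega^{b-1})\ot L\to0 , \]
where $B_e$ and $Z_e$ are the iterated boundaries and cycles. The last map sends $\dd V^e\eta$ to $\eta$. We may twist by $L$ because the untwisted sequence is linear over Witt vectors, by the rule $x\cdot V^e\eta=V^e(F^e(x)\eta)$. Iterating $C$ shows that $F^e_*B_e\Omega^b$ and $F^e_*(\Omega^{b-1}/Z_e\Omega^{b-1})$ both have filtrations with quotients $F^i_*\cB^b$, $0\le i<e$. The lemma now follows from the projection formula, the first paragraph, and the vanishing of $H^a(\Omega^b\ot L^{p^e})$.
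\end{proof}

We also recall the following part of \cite[Theorem B]{HM}. Grade a polynomial ring $D[z]$ by the powers of $z$. For an integer $j>0$ we have
\begin{equation}\label{eqn: poly}
(W_s\Omega^b_{D[z]})_j=[z]^j\,W_s\Omega^b_D\ \oplus\ [z]^{j-1}\dd[z]\,W_s\Omega^{b-1}_D ,
\end{equation}
and the coefficients are unique. The part of degree $0$ is $W_s\Omega^b_D$. Inverting $[z]$, we see that \eqref{eqn: poly} is also the part of degree $j$ for $D[z^{\pm1}]$.

\subsection{From Witt forms to $K_1$}
Let $\WW_r\Omega^{\bullet}$ be the big de Rham--Witt complex. Let $\gamma$ be the usual identification of big Witt vectors with truncated power series of constant term $1$, so that $\gamma([a])=1-at$. On a smooth variety there is an isomorphism of pro-sheaves
\begin{equation}\label{eqn: curves}
\{\WW_r\Omega^q\}_r\ \cong\ \{K_{q+1}(\cO[t]/t^r,(t))\}_r .
\end{equation}
On local additive generators it is given by
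\begin{align*}
x\,\dlog[b_1]\cdots\dlog[b_q]&\mapsto\{\gamma(x),b_1,\dots,b_q\},\\
\dd x\,\dlog[b_2]\cdots\dlog[b_q]&\mapsto-\{\gamma(x),t,b_2,\dots,b_q\}.
\end{align*}
Here the symbols are formed in the function field. They lie in the Milnor $K$-groups of the local rings along $t=0$, and are then reduced modulo $t^r$. For relative Milnor $K$-theory this is a theorem of R\"ulling -- Saito \cite[Theorem 4.8]{RS}. The comparison with Quillen $K$-theory is due to Morrow \cite[Corollary 5.5]{Mor} and Gupta -- Krishna \cite[\S\S~3--5]{GK}.

\begin{Prop}\label{prop: lift}
Let $Z$ be smooth. Suppose that $H^a(Z,W_s\Omega^b(L^i))=0$ for all $s,i\ge1$ and $a+b\ge2m+3$. Then for every $r\ge2$ there is an $s$ with the following property. If $\omega\in H^m(Z,W_s\Omega^m(L))$ has image $\bar\omega\in H^m(Z,\Omega^m\ot L)$, then there is $\xi\in K_1(Z_r)$ with
\[ \res\xi=\pm(m+1)!\,\bar\omega . \]
\end{Prop}

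\begin{proof}
Let $\cK^r$ be the sheaf of relative $K$-theory spectra of $(Z_r,Z)$, with homotopy sheaves $\cK^r_q$. For a unit $u$ we have $\gamma([u]x)(t)=\gamma(x)(ut)$ and $[u]\,\dd x=\dd([u]x)-[u]x\dlog[u]$. So \eqref{eqn: curves} turns multiplication by $[u]$ into the substitution $t\mapsto ut$. The isomorphisms \eqref{eqn: curves} for local trivializations of $L$ therefore glue. In the $p$-typical decomposition of $\WW\Omega^q$, the element $[u]$ acts on the $i$-th factor as $[u^i]$. We obtain
\[ \{\cK^{r}_{q+1}\}_r\ \cong\ \Big\{\bigoplus_{p\nmid i}W_{s(i,r)}\Omega^q_Z(L^i)\Big\}_r , \]
where $s(i,r)$ is the number of $e\ge0$ with $ip^e\le r$.

Placing $\omega$ in the summand $i=1$, we get a class in $H^m(Z,\cK^{r'}_{m+1})$, where $r'$ tends to infinity with $s$. The obstruction to lifting it to $\pi_1R\Gamma(Z,\tau_{\ge m+1}\cK^{r'})$ lies in $\pi_0R\Gamma(Z,\tau_{\ge m+2}\cK^{r'})$. This group is filtered by subquotients of $H^q(Z,\cK^{r'}_q)$ for $m+2\le q\le\dim Z$. Since $q+(q-1)\ge2m+3$, these groups are pro-zero by hypothesis. So for $s$ large, independently of $\omega$, the obstruction vanishes at level $r$. By Zariski descent for $K$-theory \cite{TT}, a lift defines a class $\xi\in K_1(Z_r)$.

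The object $K(\Omega^{m+1},m+1)$ is $(m+1)$-truncated. Hence the restriction of the map of \S~\ref{sub: Chern} to $\tau_{\ge m+1}\cK^r$ is determined by its effect on $\cK^r_{m+1}$. Let $\bar x\in\cO_Z$ be the first component of $x$. Along $t=0$, the forms $\dlog$ of the two symbols above are
\[ -\dd t\wedge\bar x\,\dlog b_1\wedge\dots\wedge\dlog b_m,\qquad -\dd t\wedge\dd\bar x\wedge\dlog b_2\wedge\dots\wedge\dlog b_m . \]
The formula for $\res\xi$ now follows from \eqref{eqn: symbol}.
\end{proof}

\section{Proofs of Theorems}

Let $Y=\Spec_X\bigoplus_{l\ge0}\cO_X(l)$ and let $\cI$ be the ideal of the zero section $X\subset Y$. The contraction $\pi:Y\to\Spec S$ identifies $Y\smallsetminus X$ with $U$.

\subsection{Constraints on boundary-bulk classes}

\begin{Prop}\label{prop: upper}
We have $H_{\alg}\subset T\subset H_{\alg}\oplus\bigoplus_{j>0}H^W_j$.
\end{Prop}

\begin{proof}
The first inclusion follows from \eqref{eqn: res trace} and Lemma~\ref{lem: res}, applied to $[\rho^*\cE,1-t]$ with $h=1-t$.

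Let $\alpha$ be an endomorphism of an MCM module $M$. It satisfies a monic equation over $S$, so $1-t\alpha$ becomes invertible after inverting some $h\in1+tS[t]$. Put $\xi=[M,1-t\alpha]\in K_1((U\ti\AAA^1)_h)$. Then $\res\xi=\pm(m+1)\tau(\alpha)$.

Fix $s$, and restrict $\nu_s(\xi)$ to $U\ti\Spec k[t]/t^r$ with $r>p^{s-1}$. For the grading by powers of $t$, the differential ideal generated by $W_s(t^r\cO_U[t])$ lies in degrees $>1$. So the part of degree $1$ of the de Rham--Witt complex of this thickening is given by \eqref{eqn: poly}. The coefficient of $\dd[t]$ in $\nu_s(\xi)$ is then a class in $H^m(U,W_s\Omega^m)$ that lifts $\res\xi$. Hence $T\subset H^W$.

The automorphism $1-t\alpha$ of the coherent sheaf $\pi^*M$ defines a class in $G_1=K_1$ of the smooth variety $(Y\ti\AAA^1)_h$, and this class extends $\xi$. So $\res\xi$ extends to a class $\eta\in H^m(Y,\Omega^m_Y)$. This group lies in degrees $\ge0$, and the component of $\eta$ in degree $0$ is the pullback of $\eta|_X$.

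On $X$ the polynomial $h$ restricts to some $\bar h\in1+tk[t]$. By localization, $K_1((X\ti\AAA^1)_{\bar h})$ is generated by $K_1(X)$ and classes $[\cE,1-\lambda t]$, with $\cE$ a vector bundle and $\lambda\in k$. So \eqref{eqn: res trace} shows that $\eta|_X$ is a linear combination of classes $\ch_m(\cE)$. Thus $\tau(\alpha)$ is the sum of an element of $H_{\alg}$ and of components of positive degree. The latter lie in $H^W$, since $H^W$ is graded.
\end{proof}

\subsection{Algebraization}
Put $\VV=\VV(Y,\cI)$. It is the total space of $\cO_X(-1)^{\oplus2}$, and over $U$ it is $U\ti\AAA^1$. Let $X_r\subset\VV$ be defined by the $r$-th power of the ideal of $X$. Note that $X_r\subset Y_r$. The ring $\Gamma(\VV,\cO)=\bigoplus_iS_{\ge i}\,t^i$ is a finitely generated subring of $S[t]$. The map from $\VV$ to its spectrum is proper, contracts $X$ to a point $o$, and is an isomorphism elsewhere.

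\begin{lemma}\label{lem: alg}
For every $c$ there is an $r\ge c$ with the following property. For $\xi\in K_1(X_r)$ there are $h\in\Gamma(\VV,\cO)$ with $h(o)\ne0$ and $\xi'\in K_1(\VV_h)$ such that $\xi'|_{X_c}=\xi|_{X_c}$.
\end{lemma}

\begin{proof}
Let $(D,\mathfrak n)$ be the local ring at $o$, and let $\VV_D$ be the base change of $\VV$ to $D$. We use pro-descent for abstract blow-ups of Noetherian schemes, due to Kerz -- Strunk -- Tamme \cite[Theorem A]{KST}. It gives an exact sequence of pro-groups
\[ K_1(\VV_D)\oplus\{K_1(D/\mathfrak n^r)\}\to\{K_1(X_r)\}\to K_0(D)\to K_0(\VV_D)\oplus\{K_0(D/\mathfrak n^r)\}. \]
The last map is injective, since $K_0(D)=\ZZ$. Also $K_1(D)=D^{\ti}$ maps onto $K_1(D/\mathfrak n^r)$. Hence $K_1(\VV_D)\to\{K_1(X_r)\}$ is an epimorphism of pro-groups. Finally, $K_1(\VV_D)$ is the direct limit of the groups $K_1(\VV_h)$.
\end{proof}

\begin{Prop}\label{prop: lower}
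For $s\gg0$ the image of $H^m(Y,W_s\Omega^m_Y(\cI))\to H$ lies in $T$.
\end{Prop}

\begin{proof}
For $i\ge1$, the direct image of $\Omega^b_Y\ot\cI^i$ on $X$ is a direct sum of extensions of the sheaves $\Omega^b_X(l)$ and $\Omega_X^{b-1}(l)$ with $l\ge i$. By Lemma~\ref{lem: X}(1), $H^a(Y,\Omega^b\ot\cI^i)=0$ for $a+b\ge2m+2$. By Lemma~\ref{lem: van}, the pair $(Y,\cI)$ therefore satisfies the hypothesis of Proposition~\ref{prop: lift}.

By Serre vanishing we can choose $c\ge2$ with $H^m(Y,\Omega^m\ot\cI^c)=0$. Choose $r$ for this $c$ by Lemma~\ref{lem: alg}, and then $s$ for this $r$ by Proposition~\ref{prop: lift}. Given $\omega\in H^m(Y,W_s\Omega^m(\cI))$, we obtain $\xi\in K_1(Y_r)$ and $\xi'\in K_1(\VV_h)$ such that
\[ \res\xi=\pm(m+1)!\,\bar\omega,\qquad \xi'|_{X_c}=\xi|_{X_c}. \]

The constant term $h_0\in S$ of $h$ does not vanish at the origin. The $S$-module $H^m(Y,\Omega^m\ot\cI)$ is supported at the origin, so it is unchanged when we invert $h_0$. Thus $\res\xi'$, formed over $Y_{h_0}$, is an element of this module.

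Since $\Omega^1_{X_c}|_{X_{c-1}}=\Omega^1_{\VV}|_{X_{c-1}}$, the classes $\res\xi$ and $\res\xi'$ have the same image in $H^m(Y,\Omega^m\ot\cI/\cI^c)$. By the choice of $c$ they are equal. Lemma~\ref{lem: res}, applied to the restriction of $\xi'$ over $U_{h_0}$, gives $(m+1)!\,\bar\omega|_U\in T$. As $p>m+1$, the proposition follows.
\end{proof}

\subsection{Proof of Theorem \ref{thm: main}}
By Proposition~\ref{prop: upper} it remains to show that $H^W_j\subset T$ for $j>0$. Take $s$ as in Proposition~\ref{prop: lower}. A class in $H_j^W$ lifts to $H^m(X,\mathcal W_j)$, where $\mathcal W_j$ is the part of degree $j$ of $\rho_*W_s\Omega_U^m$. Let $z$ be a local generator of $\cO_X(1)$. It is a fiber coordinate on $Y$ and generates $\cI$. In this trivialization the map from $W_s\Omega^m_Y(\cI)$ to Witt forms on $U$ is multiplication by $[z]$.

If $j\ge2$, then \eqref{eqn: poly} shows that this map is an isomorphism in degree $j$. So Proposition~\ref{prop: lower} applies.

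If $j=1$, then \eqref{eqn: poly} gives a direct sum of sheaves on $X$
\[ \mathcal W_1=W_s\Omega^m_X(\cO(1))\ \oplus\ \dd\big(W_s\Omega_X^{m-1}(\cO(1))\big), \]
in which $\dd$ is injective. The first summand is the part of degree $1$ of $W_s\Omega^m_Y(\cI)$, so Proposition~\ref{prop: lower} applies to it. The cohomology of the second summand maps to $H$ through $H^m(X,\Omega^{m-1}(1))$, which is zero by Lemma~\ref{lem: X}(2). \qed

\subsection{Proofs of Theorem \ref{thm: range} and Corollary \ref{cor: ca}}
Let $j>0$ with $pj>N-d$. By parts (1) and (3) of Lemma~\ref{lem: X}, the hypotheses of Lemma~\ref{lem: van} hold for $Z=X$, $L=\cO_X(j)$ and $(a,b)=(m+1,m)$. So $H^{m+1}(X,\gr^e\Omega^m(L))=0$ for all $e$, and every class in $H^m(X,\Omega^m(j))$ lifts to $H^m(X,W_s\Omega^m(L))$ for all $s$. Pull these lifts back to $U$, where $L$ is trivial. Lemma~\ref{lem: X}(4) then gives $H^W_j=H_j$, which is Theorem~\ref{thm: range}.

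By Theorem~\ref{thm: main}, $T$ is a graded submodule of $H$. Let $g\in A_i$. If $gT\ne0$, then $gT$ contains the socle $H_N$. Hence $g$ kills $T$ if and only if it is orthogonal to $T_{N-i}$. Proposition~\ref{prop: dual} now gives the formula for $\ca(S)/J$, and it shows that $\dim S/\ca(S)=\dim T$. If $p>N-d$, then $T=H_{\alg}\oplus H_{>0}$. The symmetry of the Hilbert function of $A$ gives \eqref{eqn: MJ}. \qed

\subsection{Proof of Theorem \ref{thm: Fermat}}
Here $m=1$ and $N=2d-4$. The ring $S$ is graded by $(\ZZ/d)^4\ti\ZZ$; we call the two components the character and the degree. Write $|a|=\sum a_i$. By Lemma~\ref{lem: U}(2), the map $\partial$ identifies $H$ with the part of $H^4_{(x)}(R)$ killed by $J$. That part is spanned by the fractions $\prod x_i^{a_i-d}$ with $1\le a_i\le d-1$. So $H$ has a basis $e_a$, where $e_a$ has character $a$ and degree $|a|-2d$.

\begin{lemma}\label{lem: Fermat}
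Let $a'_i\in[1,d-1]$ be the residue of $pa_i$ modulo $d$. Suppose that $|a|=2d+1$ and $|a'|=3d+p$. Then the monomial $g=\prod x_i^{d-1-a_i}$, of degree $N-1$, lies in $\ca(S)$ and not in $J$.
\end{lemma}

\begin{proof}
Its exponents are at most $d-2$, so $g\notin J$. The submodule $T$ is stable under $\mu_d^4$, so it is spanned by some of the basis vectors. If $g\,e_b\ne0$, then $e_a$ is a multiple of $e_b$. By Propositions~\ref{prop: dual} and~\ref{prop: upper} it is therefore enough to show that $e_a\notin H^W$.

The restriction $W_2\Omega^1\to\Omega^1$ is the composite of $F:W_2\Omega^1\to\cZ^1$ and the Cartier operator \cite[I, 3.3]{Ill}. The Cartier operator divides characters and degrees by $p$. So it suffices to show that $H^1(U,\cZ^1)$ vanishes in character $a'$ and degree $p$. We use the exact sequences
\[ H^0(U,\cB^2)\to H^1(U,\cZ^1)\to H,\qquad \Omega^2_R\ot_RS\to H^0(U,\Omega^2)\to H(-d), \]
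the second of which comes from \eqref{eqn: conormal}.

The character $a'$ occurs in $H$ only in degree $d+p$, hence neither in degree $p$ nor in degree $p-d$. A polynomial form of character $a'$ has degree at least $|a'|>p$. So $H^0(U,\Omega^2)$ vanishes in character $a'$ and degree $p$, and then so do $H^0(U,\cB^2)$ and $H^1(U,\cZ^1)$.
\end{proof}

Choose integers $0\le c_i\le p-1$ with $\sum c_i=2p-3$. The four numbers $(c_i+\frac34)d/p$ have sum $2d$. Choose integers $a_i$ within distance $2$ of them such that $|a|=2d+1$. For $d\gg0$ we have $a'_i=pa_i-c_id$, so $|a'|=3d+p$. This proves the first assertion.

For $d=8$ and $p=3$ take $a=(5,5,5,2)$. Then $a'=(7,7,7,6)$, so Lemma~\ref{lem: Fermat} applies, with $g=x_1^2x_2^2x_3^2x_4^5$. For $p\ge5$ we have $p>N-d=4$. Corollary~\ref{cor: ca} then shows that $\ca(S)/J$ vanishes in degree $11=N-1$. \qed

\subsection{Cohomology of differential forms}\label{sub: coh}
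The following facts are familiar over the complex numbers. We give proofs that are valid in our setting.

\subsubsection{The punctured cone}

\begin{lemma}\label{lem: U} \
\begin{enumerate}
\item $H^a(U,\Omega^b)=0$ if $a\ge1$ and $a+b<2m$.
\item For $1\le a<2m$, the map $\partial^{2m-a}$ identifies $H^a(U,\Omega^{2m-a})$ with $(0:_EJ)$. For $1\le a\le2m$, the top degree of $H^a(U,\Omega^{2m-a})$ is $N+(m-a)d$. In particular $H\cong A(N)$.
\item $H^a(U,\Omega^b)_l=0$ if $a+b\ge2m+2$ and $l>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $H^a(U,\cO)=0$ for $a\ne0,2m$. By \eqref{eqn: conormal}, the map $\partial:H^a(U,\Omega^b)\to H^{a+1}(U,\Omega^{b-1})$ is injective for $0<a<2m$ and bijective for $0<a<2m-1$. It lowers degrees by $d$. This gives (1).

The image of $H^{2m-1}(U,\Omega^1)$ in $E$ is the kernel of $\dd w:E\to E\ot\Omega^1_R$, which is $(0:_EJ)$. This is the graded dual of the Gorenstein algebra $A$, up to a shift. As the top degree of $E$ is $d-\sum q_i$, we obtain (2).

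The complex $(E\ot\Omega^{\bullet}_R,\dd w\wedge)$ is dual to the Koszul complex of the partial derivatives of $w$ on $S$. The homology of the latter is $\mathrm{Tor}^R_{\bullet}(A,S)$, so the former is exact at $E\ot\Omega_R^c$ for $c\ge2$. Since $H^{2m}(U,-)$ is right exact, $H^{2m}(U,\Omega^c)$ is the cokernel of $E\ot\Omega_R^{c-1}\to E\ot\Omega^c_R$. Hence
\[ \dd w\wedge:H^{2m}(U,\Omega^c)\to E\ot\Omega_R^{c+1} \]
is injective for $c\ge2$. It raises degrees by $d$, and its target lies in degrees $\le d$. This proves (3) for $a=2m$. Its kernel $H^{2m-1}(U,\Omega^{c+1})$ is zero, so the injectivity of $\partial$ proves (3) for $0<a<2m$. For $a=0$ the sheaf itself is zero, and there is no cohomology for $a>2m$.
\end{proof}

\subsubsection{The projective hypersurface}

\begin{lemma}\label{lem: X} Let $l>0$.
\begin{enumerate}
\item $H^a(X,\Omega^b(l))=0$ if $a+b>2m$.
\item $H^a(X,\Omega^b(l))=0$ if $a>b$ and $a+b<2m$.
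\item $H^a(X,\Omega^{2m-a}(l))=0$ if $a>m$ and $l>N-d$.
\item The map $H^m(X,\Omega^m(l))\to H_l$ is surjective.
\end{enumerate}
\end{lemma}

\begin{proof}
Contraction with the Euler vector field gives
\[ 0\to\Omega^b_X(l)\to(\rho_*\Omega^b_U)_l\to\Omega_X^{b-1}(l)\to0 , \]
and hence a long exact sequence
\[ H^{a-1}(X,\Omega^{b-1}(l))\to H^a(X,\Omega^b(l))\to H^a(U,\Omega^b)_l\to H^a(X,\Omega^{b-1}(l))\to\cdots . \]
If $a+b>2m$, then $H^a(X,\Omega^b(l))$ injects into $H^{a+1}(X,\Omega^{b+1}(l))$ by Lemma~\ref{lem: U}(3). So (1) follows by descending induction on $b$. Part (2) follows from Lemma~\ref{lem: U}(1) by ascending induction on $b$.

If $a>m$, then (2) shows that $H^a(X,\Omega^{2m-a}(l))$ injects into $H^a(U,\Omega^{2m-a})_l$. So (3) follows from Lemma~\ref{lem: U}(2). Finally, (4) holds because $H^m(X,\Omega^{m-1}(l))=0$ by (2).
\end{proof}

\end{document}
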